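\documentclass[12pt, a4paper, parskip=half]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{kor}[theorem]{Corollary}
\newtheorem{ddd}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\hB}{\hspace*{\fill}$\square$}
\newcommand{\BC}{\mathbf{BornCoarse}}
\newcommand{\SpX}{\mathbf{Sp}\mathcal{X}}
\newcommand{\Adisc}{\mathcal{A}_{\mathrm{disc}}}
\newcommand{\Yo}{\mathrm{Yo}^{s}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Cofib}{Cofib}
\DeclareMathOperator{\conv}{conv}

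\title{Coarse motives, finite asymptotic dimension and convex hulls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of U.~Bunke and A.~Engel that the coarse motivic spectrum of a bornological coarse space of weakly finite asymptotic dimension can be built from discrete spaces. The argument starts from the four axioms for a coarse homology theory. It replaces hybrid coarse structures and the coarsening space by convex hulls in a normed vector space.
\end{abstract}

\tableofcontents

\section{Introduction}

The coarse Baum--Connes conjecture for spaces of finite asymptotic dimension was proved by G.~Yu \cite{yu}. A second, more geometric proof was found by N.~Wright \cite{wright}. U.~Bunke and A.~Engel \cite{buen} extracted from it a statement about all coarse homology theories, which they applied to coarse assembly maps in \cite{ass}. The goal of this note is an elementary proof of that statement.

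Let $\Yo\colon\BC\to\SpX$ be the universal coarse homology theory \cite[Sec.~4]{buen}. We write $\SpX\langle\Adisc\rangle$ for the smallest full stable subcategory of $\SpX$ which is closed under colimits and contains $\Yo(D)$ for every discrete bornological coarse space~$D$.

Let $X$ be a bornological coarse space of weakly finite asymptotic dimension (Definition~\ref{def:asdim}). No condition is imposed on its bornology, its cardinality or its local geometry.

\begin{theorem}[{\cite[Thm.~1.1 and 5.59]{buen}}]\label{thm:main}
The motive $\Yo(X)$ belongs to $\SpX\langle\Adisc\rangle$.
\end{theorem}

Let $F\to F'$ be a natural transformation of coarse homology theories.

\begin{kor}[{\cite[Cor.~1.2]{buen}}]\label{cor:main}
If $F\to F'$ is an equivalence on all discrete spaces, then $F(X)\to F'(X)$ is an equivalence.
\end{kor}

The proof in \cite{buen} glues the nerves of an anti-\v{C}ech system into a coarsening space and equips it with a hybrid coarse structure. A decomposition theorem and a homotopy theorem for hybrid structures make an induction over the skeleta possible \cite[Thm.~5.22, 5.26 and 5.57]{buen}. The flasqueness of the coarsening space is then shown using partitions of unity \cite[Thm.~5.35 and 5.55]{buen}.

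Bunke \cite{bunke} later found a way around the flasqueness theorem, under a weaker dimension hypothesis. His argument still uses the decomposition and homotopy theorems. It needs a strong coarse homology theory with weak transfers, and its conclusion is that the coarse assembly map is a phantom equivalence. The results of \cite{fdc} for finite decomposition complexity also need extra assumptions on the homology theory. So neither of these papers gives Theorem~\ref{thm:main}.

We now describe our argument. One can assume that $X$ is a metric space of asymptotic dimension at most $n$. The cylinder $W:=X\times\nat$ is flasque. It is covered by $2(n+1)$ families of sets of finite diameter such that, within each family, the sets move apart as the height increases. We embed $W$ into its Arens--Eells space. The main observation is that in this normed space \emph{the distance between two subsets of $W$ equals the distance between their convex hulls}. Let $A$ be the union of the convex hulls of the members of the covering. Then
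\[
X\subseteq W\subseteq A\, .
\]
Since $W$ is flasque, $\Sigma\Yo(X)$ is a direct summand of the relative motive of the pair $(A,X)$. Since convexity survives thickenings and intersections, excision reduces the study of this relative motive to the case of a single family. By $u$-continuity we are left with coarsely disjoint unions of convex sets, and these have the motives of discrete spaces.

The space $A$ need not be flasque, and we never map to or from a nerve. For this reason the diameters of the covering sets never have to be compared with the distances between them. From \cite{buen} the proof uses only the definitions and the fact that $\Yo$ satisfies the axioms, which holds by its construction.

Several ingredients have a history. The plan of placing $X$ inside a flasque space and decomposing a relative term is Wright's. Mayer--Vietoris arguments along a sequence of increasingly separated coverings go back to \cite{yu}, see also \cite{gty}. Cutting into alternating slabs of growing width is a standard device, used e.g.\ in \cite{cwy}. The normed space is the one of Arens and Eells \cite{ae}. Lemma~\ref{lem:contract} extends \cite[Ex.~4.21]{buen} from Euclidean balls to convex sets, and our use of $u$-continuity resembles \cite[Lem.~5.41]{buen}. What we believe to be new is the space $A$ and the argument with convex sets in Section~\ref{sec:sparse}.

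\section{Coarse homology theories}

In this section we fix the notation, recall the axioms, and derive two consequences of them.

\subsection{Basic definitions}

A bornological coarse space $X$ is a set with a coarse structure and a bornology such that the thickening $U[B]:=\{x : (x,b)\in U \text{ for some } b\in B\}$ of a bounded set $B$ by an entourage $U$ is bounded. Morphisms are controlled and proper maps. Subsets carry the induced structures. If $U$ is an entourage and $Z$ is a subset of $X$, then $Z_{U}$ denotes $Z$ with the induced bornology and the coarse structure generated by $U\cap(Z\times Z)$.

The space $X$ is \emph{discrete} if all its entourages lie in the diagonal. It is \emph{flasque} if there is a map $f\colon X\to X$ with the following properties:
\begin{enumerate}
\item $f$ is close to the identity.
\item The iterates $f^{k}$ are uniformly controlled, i.e., $\bigcup_{k\in\nat}(f^{k}\times f^{k})(U)$ is an entourage whenever $U$ is one.
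\item Every bounded set is disjoint from $f^{k}(X)$ for some $k$.
\end{enumerate}

Metrics and norms may take the value $\infty$, except that a \emph{normed vector space} has a finite norm. For a metric $d$ we put $U_{r}:=\{(x,y): d(x,y)\le r\}$. Products carry the sum metric. We call a bornological coarse space \emph{metric} if it comes with a metric whose entourages $U_{r}$ generate the coarse structure. Its bornology may be any compatible one.

Let $\bC$ be a cocomplete stable $\infty$-category, and let $E\colon\BC\to\bC$ be a functor. For a subset $Y$ of $X$ we abbreviate $E(X,Y):=\Cofib(E(Y)\to E(X))$.

\begin{ddd}[{\cite[Def.~4.22]{buen}}]
The functor $E$ is a coarse homology theory if the following holds for all $X$ in $\BC$:
\begin{enumerate}
\item (coarse invariance) $E$ inverts coarse equivalences.
\item (excision) Let $(Y_{i})_{i\in I}$ be a filtered family of subsets of $X$ such that every thickening of a member lies in another member. If $X=Z\cup Y_{i}$ for some $i$, then $\colim_{i}E(Z,Z\cap Y_{i})\to\colim_{i}E(X,Y_{i})$ is an equivalence.
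\item (vanishing on flasques) $E(X)\simeq0$ if $X$ is flasque, in particular if $X$ is empty.
\item ($u$-continuity) The map $\colim_{U}E(X_{U})\to E(X)$ is an equivalence, where $U$ runs over the entourages of $X$.
\end{enumerate}
\end{ddd}

From now on we fix a coarse homology theory $E$. We also fix a full stable subcategory $\bD$ of $\bC$ which is closed under colimits and contains $E(D)$ for all discrete spaces $D$.

If $Y\subseteq Y'\subseteq U[Y]$ for an entourage $U$, then $Y\to Y'$ is a coarse equivalence, so that $E(Y)\simeq E(Y')$. We will use this without further comment.

Excision will only be needed in the following form. Let $P$ be a bornological coarse space which is the union of two subsets $Y$ and $Z$.

\begin{lem}\label{lem:exc}
We have $E(P,Y)\simeq\colim_{U}E(Z,Z\cap U[Y])$, where $U$ runs over the entourages of $P$ containing the diagonal. In particular, $E(P,Y)\simeq E(Z)$ if no entourage meets $Z\times Y$.
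\end{lem}

\begin{proof}
Apply excision to the family $(U[Y])_{U}$ and use $E(P,Y)\simeq E(P,U[Y])$.
\end{proof}

\subsection{Spaces with convex components}

Let $Y$ be a metric bornological coarse space. Its components are the classes of the relation $d(y,y')<\infty$. We choose a subset $D$ containing exactly one point from each component. Then $D$ is discrete.

\begin{lem}\label{lem:contract}
Assume:
\begin{enumerate}
\item Each component of $Y$ is isometric to a convex subset of a normed vector space.
\item\label{it:diam} The components meeting a given bounded set have uniformly bounded diameters.
\end{enumerate}
Then $E(D)\to E(Y)$ is an equivalence. In particular, $E(Y)\in\bD$.
\end{lem}

\begin{proof}
We regard each component as a convex set whose point in $D$ is the origin. We attach a ray at each origin, i.e., we form the subspaces
\[
T:=D\times[0,\infty)\, ,\qquad P:=(Y\times\{0\})\cup T
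\]
of $Y\times[0,\infty)$. Here the bornology is generated by the sets $B\times[0,s]$ with $B$ bounded in $Y$ and $s$ in $\nat$.

Let $f\colon P\to P$ move each point by one unit along the path which first runs straight to the origin and then up the ray. This map is close to the identity. For $k\ge1$ we have
\[
f^{k}(y,t)=\big(y-p_{k}(y),\ t+\max\{0,k-\|y\|\}\big)\, ,\qquad
p_{k}(y):=\frac{k\,y}{\max\{k,\|y\|\}}\, .
\]
For $y,y'$ in the same component put $a:=\max\{k,\|y\|\}$ and $a':=\max\{k,\|y'\|\}$. The identity
\[
p_{k}(y)-p_{k}(y')=\frac{k}{a}\Big(y-y'+(a'-a)\frac{y'}{a'}\Big)
\]
shows that $p_{k}$ is $2$-Lipschitz. Hence all iterates $f^{k}$ are $4$-Lipschitz.

Let $B$ be bounded in $Y$, and let $c$ bound the diameters of the components meeting $B$. If $f^{k}(y,t)\in B\times[0,s]$, then $\|y\|\le c$ and therefore $k\le c+s$. So $f^{k}(P)$ misses $B\times[0,s]$ for large $k$.

We have shown that $P$ is flasque. The restriction of $f$ shows that $T$ is flasque, too. Lemma~\ref{lem:exc} now gives
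\[
0\simeq E(P,T)\simeq\colim_{r\in\nat}E(Y,U_{r}[D])\simeq E(Y,D)\, .\qedhere
\]
\end{proof}

\section{Sparse families of convex sets}\label{sec:sparse}

In this section we show that attaching finitely many sparse families of convex sets to a space changes the value of $E$ only by an object of $\bD$.

Let $V$ be a real vector space with a norm which may take the value $\infty$. Let $X$ be a subset of $V$, equipped with a bornology compatible with the metric. We put
\[
M:=\bigcup_{r\in\nat}U_{r}[X]\subseteq V
\]
and declare a subset of $M$ to be bounded if it lies in $U_{r}[B]$ for some $r$ and some bounded subset $B$ of $X$. Then $M$ is a metric bornological coarse space containing $X$ as a subspace.

Let $(K_{i})_{i\in I}$ be a family of subsets of $M$. Empty members are always discarded.

\begin{ddd}\label{def:sparse}\mbox{}
\begin{enumerate}
\item The member $K_{i}$ is $R$-small if $K_{i}\subseteq U_{R}[\{x\}]$ for some $x$ in $X$.
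\item The member $K_{i}$ is $r$-isolated if $d(K_{i},X)>r$ and $d(K_{i},K_{j})>r$ for all $j\neq i$.
\item The family is sparse if for every $r$ in $\nat$ there exists $R$ in $\nat$ such that each member is $r$-isolated or $R$-small.
\item A subset of $M$ is elementary if it is the union of a sparse family of convex sets.
\end{enumerate}
\end{ddd}

Let $A$ and $A'$ be elementary subsets of $M$, and let $t$ be in $\nat$.

\begin{lem}\label{lem:perm}
The sets $U_{t}[A]$ and $A\cap A'$ are elementary.
\end{lem}

\begin{proof}
Let $(K_{i})_{i}$ and $(L_{j})_{j}$ be sparse families of convex sets with unions $A$ and $A'$. The families $(U_{t}[K_{i}])_{i}$ and $(K_{i}\cap L_{j})_{i,j}$ consist of convex sets, and we must check that they are sparse.

If $K_{i}$ is $(r+2t)$-isolated, then $U_{t}[K_{i}]$ is $r$-isolated. If $K_{i}$ is $R$-small, then $U_{t}[K_{i}]$ is $(R+t)$-small. The set $K_{i}\cap L_{j}$ is $r$-isolated if both $K_{i}$ and $L_{j}$ are, and it is $R$-small if one of them is.
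\end{proof}

Let $A$ be a subset of $M$.

\begin{lem}\label{lem:one}
If $A$ is elementary, then $E(X\cup A,X)\in\bD$.
\end{lem}

\begin{proof}
We choose a sparse family of convex sets with union $A$ and put $Z:=X\cup A$. Let $Z(R)$ be the union of $X$ and all $R$-small members. Since $X\subseteq Z(R)\subseteq U_{R}[X]$, coarse invariance and $u$-continuity give
\[
E(Z,X)\simeq\colim_{R\in\nat}E(Z,Z(R))\simeq\colim_{(r,R)\in\nat\times\nat}\Cofib\big(E(Z(R)_{U_{r}})\to E(Z_{U_{r}})\big)\, .
\]
By sparseness, the pairs $(r,R)$ such that $r\ge1$ and each member is $r$-isolated or $R$-small are cofinal in $\nat\times\nat$. It suffices to show that the cofibre belongs to $\bD$ for such a pair.

Let $Y$ be the union of the members which are not $R$-small. These members are $r$-isolated. Hence $Z_{U_{r}}$ is the coarsely disjoint union of $Z(R)_{U_{r}}$ and $Y_{U_{r}}$. By Lemma~\ref{lem:exc} the cofibre in question is $E(Y_{U_{r}})$.

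We apply Lemma~\ref{lem:contract} to $Y_{U_{r}}$. Two points of a convex set at distance at most $mr$ are joined within this set by $m$ steps of length at most $r$. So the coarse structure of $Y_{U_{r}}$ comes from the metric which agrees with $d$ on each member and is infinite between different members.

A bounded set lies in $U_{t}[X]$ for some $t$. The members meeting it are not $t$-isolated, so they are all $R'$-small for one number $R'$ and have diameter at most $2R'$. In particular, every member has finite diameter, and a translate of it lies in the normed vector space $\{v\in V:\|v\|<\infty\}$. Both assumptions of Lemma~\ref{lem:contract} are therefore satisfied, and $E(Y_{U_{r}})\in\bD$.
\end{proof}

\begin{prop}\label{prop:union}
If $A$ is a finite union of elementary sets, then $E(X\cup A,X)\in\bD$.
\end{prop}

\begin{proof}
We argue by induction on the number $m$ of elementary sets. The case $m=1$ is Lemma~\ref{lem:one}. For $m\ge2$ we write $A=A'\cup A''$, where $A'$ is a union of $m-1$ elementary sets and $A''$ is elementary. Since $E(X\cup A'',X)\in\bD$, it suffices to show that $E(X\cup A,X\cup A'')\in\bD$.

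For $r$ in $\nat$ we put $C_{r}:=A'\cap U_{r}[A'']$. By Lemma~\ref{lem:perm} this is a union of $m-1$ elementary sets. We have
\[
X\cup C_{r}\ \subseteq\ (X\cup A')\cap U_{r}[X\cup A'']\ \subseteq\ U_{r}[X\cup C_{r}]\, ,
\]
so Lemma~\ref{lem:exc} gives
\[
E(X\cup A,X\cup A'')\simeq\colim_{r\in\nat}E(X\cup A',X\cup C_{r})\, .
\]
The $r$-th term is the cofibre of $E(X\cup C_{r},X)\to E(X\cup A',X)$. Both of these objects belong to $\bD$ by the induction hypothesis.
\end{proof}

\section{Spaces of finite asymptotic dimension}

In this section we construct the space $A$ described in the introduction and finish the proof.

\subsection{Coloured coverings}

Let $X$ be a bornological coarse space.

\begin{ddd}\label{def:asdim}\mbox{}
\begin{enumerate}
\item $X$ has asymptotic dimension at most $n$ if for every entourage $U$ there is a covering $(O_{i})_{i\in I}$ of $X$ such that:
\begin{enumerate}
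\item $\bigcup_{i\in I}O_{i}\times O_{i}$ is an entourage.
\item Every subset $S$ with $S\times S\subseteq U$ lies in some $O_{i}$.
\item Every point lies in $O_{i}$ for at most $n+1$ indices $i$.
\end{enumerate}
\item $X$ has weakly finite asymptotic dimension if, for a cofinal set of entourages $U$, the space $X_{U}$ has asymptotic dimension at most $n$ for some $n$ depending on $U$.
\end{enumerate}
\end{ddd}

\begin{rem}
In \cite[Def.~5.54 and 5.58]{buen} one asks for an anti-\v{C}ech system whose nerves have dimension at most $n$. The members of such a system provide the coverings required above. So the hypothesis of \cite{buen} implies ours. \hB
\end{rem}

The next lemma is well known, see \cite[Thm.~9.9]{roe}. We include the usual pigeonhole argument for completeness. Let $X$ be metric and of asymptotic dimension at most $n$, and let $k$ be in $\nat$.

\begin{lem}\label{lem:colour}
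There are collections $\cP_{k,0},\dots,\cP_{k,n}$ of subsets of $X$ such that:
\begin{enumerate}
\item Together they cover $X$, and their members have uniformly bounded diameters.
\item Points in different members of the same collection have distance greater than $k$.
\end{enumerate}
\end{lem}

\begin{proof}
We choose a covering $(O_{i})_{i\in I}$ as in Definition~\ref{def:asdim} for the entourage $U_{2(n+1)k}$ and set
\[
I_{j}(x):=\{i\in I: U_{jk}[\{x\}]\subseteq O_{i}\}\, .
\]
Then $I_{0}(x)\supseteq\dots\supseteq I_{n+1}(x)\neq\emptyset$, and $I_{0}(x)$ has at most $n+1$ elements. Hence $I_{j}(x)=I_{j+1}(x)$ for some $j\le n$. Let $\cP_{k,j}$ consist of the non-empty sets of the form
\[
P_{j,J}:=\{x\in X: I_{j}(x)=I_{j+1}(x)=J\}\, ,\qquad J\subseteq I\, .
\]
These sets cover $X$, and each of them lies in some $O_{i}$. If $x\in P_{j,J}$ and $x'\in P_{j,J'}$ satisfy $d(x,x')\le k$, then $J=I_{j+1}(x)\subseteq I_{j}(x')=J'$. By symmetry $J=J'$.
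\end{proof}

\subsection{Convex hulls}

Let $W$ be a metric space in which distinct points have distance at least $1$. Let $V$ be the real vector space with basis $W$. We extend functions on $W$ linearly to $V$ and put
\[
\|v\|:=\sup\{|\phi(v)| : \phi\colon W\to\R\text{ is $1$-Lipschitz}\}\, .
\]
This is a norm with values in $[0,\infty]$. It is definite since the characteristic functions of points are $1$-Lipschitz.

\begin{lem}\label{lem:hull}
The inclusion $W\to V$ is isometric, and for all subsets $S,S'$ of $W$ we have
\[
d(\conv S,\conv S')=d(S,S')\, .
\]
\end{lem}

\begin{proof}
Clearly $\|w-w'\|\le d(w,w')$ for $w,w'$ in $W$. This gives the inequality $\le$. Let $r$ be a real number with $0\le r\le d(S,S')$. The function $\min\{r,d(-,S)\}$ is $1$-Lipschitz on $W$. Its linear extension is $0$ on $\conv S$ and $r$ on $\conv S'$, so the two hulls have distance at least $r$. The first assertion is the special case of one-point sets.
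\end{proof}

\subsection{Proof of the main theorem}

Recall that $E$ is any coarse homology theory, and that $\bD$ is a full stable subcategory which is closed under colimits and contains the values of $E$ on discrete spaces. Let $X$ be a bornological coarse space.

\begin{theorem}\label{thm:general}
If $X$ has weakly finite asymptotic dimension, then $E(X)\in\bD$.
\end{theorem}

\begin{proof}
By $u$-continuity we can assume that the coarse structure of $X$ is generated by one entourage $U$, and that $X$ has asymptotic dimension at most $n$. The coarse structure then comes from the path metric on the vertices of the graph whose edges are the pairs in $U$. This metric takes values in $\nat\cup\{\infty\}$.

We put $W:=X\times\nat$, identify $X$ with $X\times\{0\}$, and embed $W$ into $V$ as in Lemma~\ref{lem:hull}. We are now in the situation of Section~\ref{sec:sparse}, and $W\subseteq M$. The subspace $W$ is flasque. Indeed, the shift $(x,t)\mapsto(x,t+1)$ preserves distances and is close to the identity, and every bounded subset of $W$ lies in $X\times\{0,\dots,s\}$ for some $s$.

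We cut $\nat$ into the intervals $N_{k}:=\{k^{2},\dots,(k+1)^{2}-1\}$. For each $k$ we choose collections $\cP_{k,j}$ as in Lemma~\ref{lem:colour}. Then $W$ is covered by the $2(n+1)$ families
\[
\cW_{j,e}:=\{P\times N_{k} : k\equiv e \bmod 2,\ P\in\cP_{k,j}\}\, ,\qquad j\in\{0,\dots,n\}\, ,\ e\in\{0,1\}\, .
\]
Each of these families is sparse. To see this, consider a member $P\times N_{k}$. It has distance at least $k^{2}$ from $X$, at least $k$ from the other members with the same $k$, and at least $2k$ from all remaining members. So it is $r$-isolated if $k>r$. The members with $k\le r$ are $R$-small, where $R$ is the sum of $(r+1)^{2}$ and a common integer bound for the diameters in $\cP_{0,j},\dots,\cP_{r,j}$.

We now replace every member by its convex hull. An $R$-small member stays $R$-small because balls in $V$ are convex. In particular the hulls lie in $M$, since every member is $R$-small for some $R$. An $r$-isolated member stays $r$-isolated by Lemma~\ref{lem:hull}. Therefore
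\[
A:=\bigcup_{j,e}\ \bigcup_{S\in\cW_{j,e}}\conv S
\]
is a union of $2(n+1)$ elementary sets, and $X\subseteq W\subseteq A$. By Proposition~\ref{prop:union} we have $E(A,X)\in\bD$.

The map $E(X)\to E(A)$ factors through $E(W)\simeq0$. Hence
\[
E(A,X)\simeq E(A)\oplus\Sigma E(X)\, .
\]
The category $\bD$ is closed under direct summands, since a summand of an object is the sequential colimit along the corresponding projection. We conclude that $E(X)\in\bD$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]
For the theorem we apply Theorem~\ref{thm:general} with $E=\Yo$ and $\bD=\SpX\langle\Adisc\rangle$. For the corollary we take $E=\Cofib(F\to F')$ and let $\bD$ consist of the zero objects. This $E$ is a coarse homology theory because cofibres commute with colimits, and it vanishes on discrete spaces by assumption.
\end{proof}

\begin{rem}
The proof also shows which discrete spaces are needed. Assume that all bounded subsets of $X$ are finite. Then the balls in $W$ are finite, and the members of each family $\cW_{j,e}$ are disjoint. By Lemma~\ref{lem:hull} a bounded subset of $M$ meets only finitely many of their convex hulls. This property passes to the families constructed in Lemma~\ref{lem:perm}. So the discrete spaces arising in Lemma~\ref{lem:one} have only finite bounded subsets, i.e., they are free unions of points.

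For such $X$ and additive theories $F,F'$ it is therefore enough in Corollary~\ref{cor:main} that $F(*)\to F'(*)$ is an equivalence. One may compare this with the separate result \cite[Thm.~1.3]{buen}, which is stated for the minimal compatible bornology and which we do not treat in that generality. \hB
\end{rem}

\begin{thebibliography}{BEKW19}

\bibitem[AE56]{ae}
R.~F. Arens and J.~Eells, Jr.
\newblock On embedding uniform and topological spaces.
\newblock \emph{Pacific J. Math.}, 6:397--403, 1956.

\bibitem[BE20a]{buen}
U.~Bunke and A.~Engel.
\newblock \emph{Homotopy theory with bornological coarse spaces}.
\newblock Lecture Notes in Math. 2269, Springer, 2020. arXiv:1607.03657.

\bibitem[BE20b]{ass}
U.~Bunke and A.~Engel.
\newblock Coarse assembly maps.
\newblock \emph{J. Noncommut. Geom.}, 14, 2020. arXiv:1706.02164.

\bibitem[BEKW19]{fdc}
U.~Bunke, A.~Engel, D.~Kasprowski, and C.~Winges.
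\newblock Coarse homology theories and finite decomposition complexity.
\newblock \emph{Algebr. Geom. Topol.}, 19, 2019. arXiv:1712.06932.

\bibitem[Bun24]{bunke}
U.~Bunke.
\newblock Finite asymptotic dimension and the coarse assembly map.
\newblock arXiv:2412.10746, 2024.

\bibitem[CWY13]{cwy}
X.~Chen, Q.~Wang, and G.~Yu.
\newblock The maximal coarse Baum--Connes conjecture for spaces which admit a fibred coarse embedding into Hilbert space.
\newblock \emph{Adv. Math.}, 249, 2013. arXiv:1208.4543.

\bibitem[GTY12]{gty}
E.~Guentner, R.~Tessera, and G.~Yu.
\newblock A notion of geometric complexity and its application to topological rigidity.
\newblock \emph{Invent. Math.}, 189:315--357, 2012.

\bibitem[Roe03]{roe}
J.~Roe.
\newblock \emph{Lectures on coarse geometry}.
\newblock University Lecture Series 31, Amer. Math. Soc., 2003.

\bibitem[Wri05]{wright}
N.~Wright.
\newblock The coarse Baum--Connes conjecture via $C_{0}$ coarse geometry.
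\newblock \emph{J. Funct. Anal.}, 220:265--303, 2005.

\bibitem[Yu98]{yu}
G.~Yu.
\newblock The Novikov conjecture for groups with finite asymptotic dimension.
\newblock \emph{Ann. of Math.}, 147:325--355, 1998.

\end{thebibliography}

\end{document}
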